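\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Gd}{\widehat G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pol}{^{\triangleright}}
\newcommand{\prepol}{^{\triangleleft}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
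\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{The existence of Mackey topologies on separable locally quasi-convex groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mackey problem of Chasco, Mart\'in-Peinador and Tarieladze
concerns the existence of a finest locally quasi-convex group
topology with prescribed continuous characters. We solve it for all
separable groups and for arbitrary products of separable groups.
Such a group $G$ has a Mackey topology if and only if either the
topology of uniform convergence on the pointwise compact subsets of
$\Gd$ is compatible, or each of these subsets has a finite multiple.
We identify the Mackey topology in both cases. The proof rests on a
dichotomy valid for every Mackey group: the metrizable compact
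subsets of its dual are all equicontinuous, or they all have finite
multiples. Consequently, every separable connected Mackey group is
$g$-barrelled. We also determine which products of separable Mackey
groups are Mackey, and which separable locally convex spaces have a
Mackey group topology. The method shows that the free abelian
topological group over a Tychonoff space has a Mackey topology only
when the space is discrete. Finally, a group of density $\aleph_1$
shows that separability cannot be replaced by any larger bound on
the density.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

The Mackey--Arens theorem provides every locally convex space with a
finest locally convex topology having the same dual. Chasco,
Mart\'in-Peinador and Tarieladze \cite{CMT99} asked for its analogue
for locally quasi-convex abelian groups. The analogue fails in
general \cite{Aus18,Gab18}, and the problem is now to determine the
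groups for which it holds.

Let $(G,\tau)$ be a Hausdorff locally quasi-convex abelian group.
Its group $\Gd$ of continuous characters will always carry the
topology of \emph{pointwise} convergence on $G$. A group topology on
$G$ is \emph{compatible} if its character group is $\Gd$. The finest
compatible locally quasi-convex topology, when there is one, is the
\emph{Mackey topology}, and $G$ is a \emph{Mackey group} if this
topology is $\tau$. The group is \emph{$g$-barrelled} if all compact
subsets of $\Gd$ are equicontinuous. We say that $S\subseteq\Gd$ has
\emph{bounded type} if
\[
  mS=\{m\chi:\chi\in S\}
\]
is finite for some integer $m\ge1$.

There are two main sources of Mackey topologies. Locally quasi-convex
$g$-barrelled groups, among them the complete metrizable ones, are
Mackey \cite{CMT99}. On groups of finite exponent, locally
quasi-convex topologies are linear, and the problem reduces to one
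about subgroups \cite{ABDM17,AD21}. In the negative direction,
Au{\ss}enhofer \cite{Aus18} and Gabriyelyan \cite{Gab18} proved that
the free abelian topological group over a convergent sequence has no
Mackey topology. Further examples are a topology on $\Z^{(\N)}$
\cite{Aus19} and the free abelian topological groups over
non-discrete zero-dimensional metrizable spaces \cite{Gab19}.
Gabriyelyan \cite{Gab23} described the compatible locally
quasi-convex topologies as polar topologies and derived general
criteria in terms of the sets that define them. The survey
\cite{AD21} gives the history of the problem. We show that, for
separable groups, the two sources above account for all Mackey
topologies, once the second is stated in terms of bounded type.

Our starting point is the recursion of Huang
\cite[Section 3]{Huang}. From the finiteness of equicontinuous sets
on precompact groups, it produces characters $f_n$ and points $x_n$
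such that $f_j(x_n)$ is large for $j=n$ and small otherwise. These
approximate coordinates are used in \cite{Huang} to construct
topologies below $\tau$, where compatibility is automatic. We need
compatible topologies that are not known in advance to lie below
$\tau$. We therefore make the diagonal values nearly fill the circle,
and we run the recursion along a sequence of clopen partitions of a
compact set $K\subseteq\Gd$, controlled by an ordinal rank. This
places $K$ in the difference of two sets, each of which defines a
compatible topology.

Several other ingredients have precedents. Our compatibility test is
an approximate form of the computation of the duals of $c_0(\T)$
\cite{DMT14} and of $C(Z,\T)$ for zero-dimensional compact $Z$
\cite{Pestov}; it uses the stability of approximate characters, cf.\
\cite{Cenzer}. Joining two topologies induced from $c_0(\T)$ is the
method of \cite{Aus18,Gab18}. The category argument in the first
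case of Theorem~\ref{main:dichotomy} follows Kaufman's construction
of Kronecker sets \cite{Kaufman}, and it is classical that a sum of
two Kronecker sets can be large.

\begin{maintheorem}\label{main:dichotomy}
Let $G$ be a Mackey group. If some metrizable compact subset of
$\Gd$ does not have bounded type, then every metrizable compact
subset of $\Gd$ is equicontinuous.
\end{maintheorem}

No countability assumption is made on $G$ here. To state the solution
of the existence problem, write $\sigma=\sigma(G,\Gd)$, and let
$\tau_c$ be the topology of uniform convergence on the compact
subsets of $\Gd$. Let $\cH(G)$ be the family of subgroups $H\le G$
such that every homomorphism $G\to\T$ vanishing on $H$ belongs to
$\Gd$. Let $\tau_\ell$ be the linear topology generated by $\cH(G)$.

\begin{maintheorem}\label{main:existence}
Let $G$ be a separable Hausdorff locally quasi-convex abelian group,
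or any product of such groups. Then $G$ has a Mackey topology if and
only if at least one of the following conditions holds:
\begin{enumerate}
\item[(a)] $\tau_c$ is compatible;
\item[(b)] every compact subset of $\Gd$ has bounded type.
\end{enumerate}
The Mackey topology is $\tau_c$ in case \textup{(a)} and
$\sigma\vee\tau_\ell$ in case \textup{(b)}.
\end{maintheorem}

By \cite{BDM}, condition (a) means that the precompact group $\Gd$ is
semireflexive. Thus both conditions are properties of the topological
group $\Gd$ alone.

Theorem~\ref{main:dichotomy} is proved in Sections~\ref{sec:null}
and~\ref{sec:dichotomy}, and Theorem~\ref{main:existence} in
Section~\ref{sec:existence}. Section~\ref{sec:problems} answers, for
separable groups and spaces, de Leo's problem on products and
Gabriyelyan's problem on locally convex spaces.
Section~\ref{sec:extensions} contains two results without
separability and a counterexample of density $\aleph_1$. We do not
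characterize the non-separable groups that have a Mackey topology.
No axioms beyond ZFC are used.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $G$ is a Hausdorff locally quasi-convex abelian group.
For $t\in\T=\R/\Z$, let $\norm t$ be its distance from $0$, and put
$\T_+=\{t:\norm t\le1/4\}$. The same symbol denotes the supremum norm
of a $\T$-valued function. A subset of $\T^n$ is
\emph{$\delta$-dense} if every point of $\T^n$ is at distance less
than $\delta$ from it. For $U\subseteq G$ and $S\subseteq\Gd$, put
\[
\begin{aligned}
  U\pol&=\{\chi\in\Gd:\chi(U)\subseteq\T_+\},&
  q_S(x)&=\sup\nolimits_{\chi\in S}\norm{\chi(x)},\\
  S\prepol&=\{x\in G:q_S(x)\le1/4\},&
  S^\perp&=\{x\in G:q_S(x)=0\}.
\end{aligned}
\]
A set $U$ is quasi-convex when $U=(U\pol)\prepol$. The seminorm $q_S$
defines a locally quasi-convex, possibly non-Hausdorff, topology
$\tau_S$. We write $S_n\to0$ if $q_{S_n}(x)\to0$ for every $x\in G$,
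and $\Gd[m]=\{\chi:m\chi=0\}$. Elements of $G$ are also regarded as
continuous functions on $\Gd$. A map $g:Z\to\Gd$ determines the
homomorphism
\[
  \Phi_g:G\to\T^Z,\qquad \Phi_g(x)(z)=g(z)(x).
\]

We use the following standard facts; see \cite{CMT99} and
\cite[Section 2]{Huang}. A set of homomorphisms $G\to\T$ is
equicontinuous if and only if it maps some zero-neighborhood into
$\T_+$. Finite unions, sums and differences of equicontinuous sets
are equicontinuous. A set $B\subseteq\Gd[m]$ is equicontinuous
exactly when $B^\perp$ is open. The polar of a zero-neighborhood is
compact, and the polar of a $\sigma$-zero-neighborhood is finite.
Every nonzero subgroup of $\T$ has an element of norm at least $1/3$.

A Hausdorff continuous image of a metrizable compact space is
metrizable. Hence sums and multiples of metrizable compact subsets of
$\Gd$ are metrizable and compact. So is $\{0\}\cup\bigcup_nS_n$ when
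the $S_n$ are such sets and $S_n\to0$. Bounded type is preserved by
subsets, translations and finite unions. Each $x\in G$ takes finitely
many values on a set of bounded type, so such a set is
zero-dimensional.

\subsection{Characters with dense sets of values}

The next lemma strengthens \cite[Lemma 2.4]{Huang}, which gives one
large value on a prescribed $\sigma$-zero-neighborhood.

\begin{lemma}\label{lem:dense}
For $\delta>0$ and $M\ge1$ there is an integer $k=k(\delta,M)\ge1$
with the following property. If $V$ is a $\sigma$-zero-neighborhood
and
\[
  Q=\{\chi\in\Gd:\chi(V\cap MG)\text{ is not }\delta\text{-dense in }\T\},
\]
then $kQ$ is finite. In particular, $Q$ has bounded type.
\end{lemma}

\begin{proof}
Fix an integer $J>1/\delta$ and put $k=M\cdot J!$. The set
\[
  W=\{x\in G:lMx\in V\text{ for }0\le l\le4J\cdot J!\}
\]
is a $\sigma$-zero-neighborhood, so $W\pol$ is finite. Suppose that
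$k\chi\notin W\pol$. Then there is $x\in W$ such that $t=\chi(Mx)$
satisfies $\norm{J!\,t}>1/4$. Dirichlet's theorem gives $1\le j\le J$
with $\norm{jt}\le1/J<\delta$. Since $j$ divides $J!$, also
$\norm{jt}>1/(4\cdot J!)$. The points $ljt$, $0\le l\le4\cdot J!$,
therefore go around $\T$ in steps shorter than $\delta$. They belong
to $\chi(V\cap MG)$, so $\chi\notin Q$. Thus $kQ\subseteq W\pol$.
\end{proof}

\begin{lemma}\label{lem:spread}
Suppose that none of $S_1,\ldots,S_r\subseteq\Gd$ has bounded type.
Let $O\subseteq G$ be $\sigma$-open, $x_0\in O$, $M\ge1$ and
$\delta>0$. There is $x\in O\cap(x_0+MG)$ such that each set
$\{\chi(x):\chi\in S_i\}$ is $\delta$-dense.
\end{lemma}

\begin{proof}
Given $i$ and $t\in\T$, Lemma~\ref{lem:dense} with $V=O-x_0$ gives
$\chi\in S_i$ and $x_1\in O\cap(x_0+MG)$ with
$\norm{\chi(x_1)-t}<\delta/2$. Replace $x_0$ by $x_1$, and replace
$O$ by $\{x\in O:\norm{\chi(x)-t}<\delta/2\}$. Repeat this for every
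$i$ and every $t$ in a finite $\delta/2$-dense set.
\end{proof}

\subsection{A test for equicontinuity}

\begin{lemma}\label{lem:join}
Let $G$ be a Mackey group and $S\subseteq\Gd$. If every
$\tau_S$-continuous character belongs to $\Gd$, then $S$ is
equicontinuous.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma\vee\tau_S$ is compatible. A
character $\varphi$ of this topology maps a basic neighborhood into
$\T_+$, so it is continuous for $\tau_S\vee\tau_F$ for some finite
$F\subseteq\Gd$. Let $A$ be the Hausdorff completion of $(G,\tau_S)$,
and let $\Gamma$ be the closure of the natural image of $G$ in
$A\times\T^F$. Then $\varphi$ comes from a character $\psi$ of
$\Gamma$.

The restriction of $\psi$ to $\Gamma\cap(\{0\}\times\T^F)$ extends to
a character of $\T^F$. After subtracting this extension, we obtain a
character of $\Gamma$ that vanishes on the kernel of the projection
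$\Gamma\to A$. This projection is closed because $\T^F$ is compact,
so it is a quotient map onto its image. Hence $\varphi$ is the sum of
an element of $\langle F\rangle$ and a $\tau_S$-continuous character,
and $\varphi\in\Gd$.
\end{proof}

For a ring $\cR$ of subsets of $Z$, let $H(\cR)$ be the group of
finite sums $\sum_it_i1_{A_i}$ with $t_i\in\T$ and $A_i\in\cR$.

\begin{proposition}\label{prop:test}
Let $G$ be a Mackey group, $Z$ a Hausdorff space and $g:Z\to\Gd$ a
map. Suppose that for every $\eta>0$ there are a ring $\cR$ of
compact open subsets of $Z$ and a zero-neighborhood $U$ in $G$ such
that
\begin{enumerate}
\item[(i)] for every $h\in H(\cR)$ there is $x\in G$ with
$\norm{\Phi_g(x)-h}\le\eta$;
\item[(ii)] for every $x\in U$ there is $h\in H(\cR)$ with
$\norm{\Phi_g(x)-h}\le\eta$.
\end{enumerate}
Then $g(Z)$ is equicontinuous.
\end{proposition}

\begin{proof}
Let $\varphi$ be a $\tau_{g(Z)}$-continuous character. Choose
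$\eta>0$ such that
\begin{equation}\label{eq:modulus}
  \norm{\Phi_g(x)}\le3\eta\quad\Longrightarrow\quad
  \norm{\varphi(x)}\le1/16,
\end{equation}
and take the corresponding $\cR$ and $U$. For $h\in H=H(\cR)$, choose
$x_h$ as in (i) and put $\psi(h)=\varphi(x_h)$.

We first replace $\psi$ by a homomorphism. By \eqref{eq:modulus},
$\psi(h+h')-\psi(h)-\psi(h')$ has a real representative $c(h,h')$ in
$[-1/16,1/16]$. The identity
\[
  c(h,h')+c(h+h',h'')=c(h',h'')+c(h,h'+h'')
\]
holds modulo $\Z$, and hence in $\R$. Let $b(h)$ be the value at
$c(h,\cdot)$ of a fixed invariant mean on the abelian group $H$.
Averaging over $h''$ gives $c(h,h')+b(h+h')=b(h')+b(h)$. Thus
$\theta=\psi+b$ is a homomorphism $H\to\T$, and
$\norm{\theta-\psi}\le1/16$. By \eqref{eq:modulus},
\begin{equation}\label{eq:theta}
  \norm h\le\eta\quad\Longrightarrow\quad\norm{\theta(h)}\le1/8.
\end{equation}

In particular, $\theta$ is continuous for the supremum norm. For
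$A\in\cR$ there is therefore an integer $\lambda(A)$ with
$\theta(t1_A)=\lambda(A)t$ for all $t$, and $\lambda$ is finitely
additive. Let $A_1,\ldots,A_r\in\cR$ be disjoint. Applying
\eqref{eq:theta} to $s\sum_i\operatorname{sgn}(\lambda(A_i))1_{A_i}$
for all $s\in[0,\eta]$ yields
\begin{equation}\label{eq:variation}
  \eta\sum_{i=1}^r|\lambda(A_i)|\le1/8.
\end{equation}
We may thus choose disjoint $A_1,\ldots,A_r$ with all
$\lambda(A_i)\ne0$ and with $r\ge0$ as large as possible. For every
$A\in\cR$, maximality shows that
$\lambda(A\setminus\bigcup_iA_i)=0$, and that exactly one of
$A_i\cap A$ and $A_i\setminus A$ has nonzero measure. It follows that
the members of $\cR$ contained in $A_i$ and of nonzero measure are
closed under finite intersections. By compactness they have a common
point $z_i$. Consequently $\lambda(A)=\sum_i\lambda(A_i)1_A(z_i)$,
and
\[
  \theta(h)=\sum_{i=1}^r\lambda(A_i)h(z_i)\qquad(h\in H).
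\]

Put $\chi=\sum_i\lambda(A_i)g(z_i)\in\Gd$. For $x\in U$, take $h$ as
in (ii). Then \eqref{eq:modulus} and \eqref{eq:variation} give
\[
\begin{split}
  \norm{\varphi(x)-\chi(x)}
  &\le\norm{\varphi(x-x_h)}+\norm{\psi(h)-\theta(h)}
     +\norm{\theta(h)-\chi(x)}\\
  &\le1/16+1/16+1/8=1/4.
\end{split}
\]
Hence $\varphi-\chi$ is continuous, so $\varphi\in\Gd$. Now apply
Lemma~\ref{lem:join}.
\end{proof}

\section{Null sequences of compact sets}\label{sec:null}

In this section and the next, $G$ is a Mackey group whose dual
contains a metrizable compact set that does not have bounded type.
By compactness, this set has a point $\chi$ with no relative
neighborhood of bounded type. Choose $\chi_n\to\chi$ with
$n!\chi_n\ne n!\chi$, and put $v_n=\chi_n-\chi$. For each $m$ we have
$mv_n\to0$, and $mv_n\ne0$ for $n\ge m$. Thus
\begin{equation}\label{eq:v}
  v_n\to0,\qquad\text{and no tail of }(v_n)\text{ has bounded type}.
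\end{equation}

\subsection{Triangular systems}

A recursion controls the earlier characters at a new point. The
later characters are handled in the following lemma by splitting the
indices into two sets with long gaps.

\begin{lemma}\label{lem:blocks}
For $n\ge1$, let $p_n:Z_n\to W_n$ be a continuous surjection of
metrizable compact spaces, with $W_n$ zero-dimensional, and put
$H_n=\{h\circ p_n:h\in C(W_n,\T)\}$. Let $g_n:Z_n\to\Gd$ have
equicontinuous image, assume $g_n(Z_n)\to0$, and write
$\Phi_n=\Phi_{g_n}$. Suppose that an open subgroup $G_0\le G$
satisfies, for every $n$:
\begin{enumerate}
\item[(i)] $\Phi_n(G_0)\subseteq H_n$;
\item[(ii)] for every $h\in H_n$ there is $y\in G_0$ with
$\norm{\Phi_n(y)-h}\le2^{-n}$ and $\norm{\Phi_j(y)}\le2^{-n}$ for
$j<n$.
\end{enumerate}
Then $\bigcup_ng_n(Z_n)$ is equicontinuous.
\end{lemma}

\begin{proof}
Let $h_n\in H_n$ for $n\ge1$, with $h_n=0$ for $n\le N$. For every
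$N'$ there is $x\in G_0$ such that
\begin{equation}\label{eq:triangular}
  \norm{\Phi_n(x)-h_n}\le2^{-N}
\end{equation}
for all $n\le N'$. Indeed, for $n=N+1,\ldots,N'$, choose $y_n$ by
applying (ii) to $h_n-\Phi_n(y_{N+1}+\cdots+y_{n-1})\in H_n$, and let
$x=\sum_ny_n$. Each error is at most $\sum_{j>N}2^{-j}$.

Let $D_n\subseteq H_n$ be the countable dense subgroup given by the
locally constant functions $W_n\to\Q/\Z$. Consider the pairs
$(N,(h_n))$ with $h_n\in D_n$, where $h_n=0$ for $n\le N$ and for all
large $n$. List them with indices $k\ge0$ so that each pair receives
both an even and an odd index. Put $n_0=0$. Given $n_k$, choose $x_k$
satisfying \eqref{eq:triangular} for the $k$th pair and all
$n\le n_k$. Since $\norm{\Phi_n(x_k)}\to0$, there is $n_{k+1}>n_k$
such that $x_k$ satisfies \eqref{eq:triangular} for all
$n\notin(n_k,n_{k+1}]$.

Let $I$ be the union of the intervals $(n_k,n_{k+1}]$ with $k$ of one
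fixed parity. Let $Z$ be the topological sum of the $Z_n$, $n\in I$,
and let $g:Z\to\Gd$ combine the $g_n$. Given $\eta>0$, choose $N$
with $2^{1-N}\le\eta$. Let $\cR$ be generated by the sets
$p_n^{-1}(A)$, where $n\in I$, $n>N$ and $A\subseteq W_n$ is clopen.
Every $h\in H(\cR)$ is within $2^{-N}$ of the restriction to $Z$ of a
sequence $(h_n)$ listed with this $N$. Choose an index $k$ of the
other parity for that pair. Then $\norm{\Phi_g(x_k)-h}\le\eta$, which
is condition (i) of Proposition~\ref{prop:test}. Its condition (ii)
holds for the zero-neighborhood
\[
  U=\{x\in G_0:\norm{\Phi_n(x)}\le\eta\text{ for }n\le N\},
\]
because $\Phi_n(x)\in H_n$ and $\norm{\Phi_n(x)}\to0$. Hence $g(Z)$
is equicontinuous. The two choices of parity cover all indices.
\end{proof}

\begin{proposition}\label{prop:sequences}
The following subsets of $\Gd$ are equicontinuous:
\begin{enumerate}
\item[(a)] the range of a null sequence;
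\item[(b)] a metrizable compact subset of $\Gd[m]$, for any $m\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $w_n\to0$. Having chosen $u_j$ for $j<n$, put
\[
  V_n=\{x:\norm{u_j(x)}\le2^{-n}\text{ and }
       \norm{(u_j+w_j)(x)}\le2^{-n}\text{ for }j<n\}.
\]
By Lemma~\ref{lem:dense} and \eqref{eq:v}, there is
$u_n\in\{v_j:j\ge n\}$ such that both $u_n(V_n)$ and $(u_n+w_n)(V_n)$
are $2^{-n}$-dense. Apply Lemma~\ref{lem:blocks}, with one-point
spaces and $G_0=G$, to the null sequences $(u_n)$ and $(u_n+w_n)$.
Both are equicontinuous, and so is their difference.

(b) Let $B$ be such a set. The group $\Gamma=G/B^\perp$ embeds in the
countable group $C(B,\T[m])$. Write it as the union of finite
subgroups $0=\Gamma_0\subseteq\Gamma_1\subseteq\cdots$. Since $B$
separates the points of $\Gamma$, every character of $\Gamma_{n+1}$
is the restriction of an element of $\langle B\rangle$. For each
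$x\in\Gamma_{n+1}\setminus\Gamma_n$, we can therefore choose
$\chi_x\in\langle B\rangle$ vanishing on $\Gamma_n$ with
$\norm{\chi_x(x)}\ge1/3$. These characters form a finite set or a
null sequence, and their inverse polar is $B^\perp$. By (a),
$B^\perp$ is open.
\end{proof}

\subsection{Sets of varying exponent}

For a nonempty metrizable compact space $Y$, let $Y^{(\beta)}$ be its
Cantor--Bendixson derivatives. If $Y$ is countable, let $\hgt Y$ be
the least $\beta$ with $Y^{(\beta)}=\varnothing$. Otherwise put
$\hgt Y=\omega_1$.

\begin{lemma}\label{lem:copy}
Let $\delta>0$, $M\ge1$ and $k=k(\delta,M)$. Let $L\subseteq\Gd$ and
$W$ be nonempty metrizable compact spaces, with $W$
zero-dimensional. Assume that $kL$ is uncountable or that
$\hgt W<\hgt(kL)$. Then there is a continuous map $f:W\to L-L$ such
that for every $h\in C(W,\T)$ some $x\in MG$ satisfies
$\norm{\Phi_f(x)-h}\le3\delta$.
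\end{lemma}

\begin{proof}
Put $L_0=L$. Let $L_{\beta+1}$ consist of the points of $L_\beta$ all
of whose neighborhoods $O$ in $L_\beta$ have $kO$ infinite, and take
intersections at limit ordinals. These sets are compact, and
\[
  (kL)^{(\beta)}\subseteq kL_\beta.
\]
This follows by induction. At a successor step, lift a convergent
sequence of distinct points to $L_\beta$ and take a convergent
subsequence. At a limit step, use compactness of the fibers of
multiplication by $k$.

If $kL$ is uncountable, the $L_\beta$ stabilize at a nonempty set
$L_\infty$, and we put $\beta_0=\infty$. Otherwise put
$\beta_0=\hgt W$. In both cases there is $a_0\in L_{\beta_0}$.
Replacing $L$ by $L-a_0$, we assume $a_0=0$ and construct $f$ with
values in $L$. Fix a metric $d$ on $L$.

We choose distinct points $a_n\in L_{\beta_n}$, finite sets
$F_n\subseteq MG$, and numbers $\rho_n>0$ with
$\rho_{n+1}\le\rho_n/2$, such that
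\begin{gather}
  \{(a_1(x),\ldots,a_n(x)):x\in F_n\}
    \text{ is }\delta\text{-dense in }\T^n,\label{eq:tuple}\\
  d(a,a')\le2\rho_n\ \Longrightarrow\
    \norm{a(x)-a'(x)}\le\delta\quad(x\in F_n).\label{eq:radius}
\end{gather}
Start with $F_0=\{0\}$ and $\rho_0=1$. The point $a_i$ creates the
tasks $(i,\gamma)$, $\gamma<\beta_i$, if $\beta_i$ is an ordinal, and
the single task $(i,\infty)$ otherwise. All ordinals involved are
countable, so we can arrange to treat every task infinitely often.

Suppose that step $n+1$ treats $(i,\gamma)$. By compactness, the set
in \eqref{eq:tuple} is $\delta'$-dense for some $\delta'<\delta$. Put
\[
\begin{aligned}
  V&=\{x:\norm{a_j(x)}<\delta-\delta'\text{ for }j\le n\},\\
  S&=\{a\in L_\gamma:d(a,a_i)<\rho_n\}\setminus\{a_0,\ldots,a_n\}.
\end{aligned}
\]
The set $kS$ is infinite. Lemma~\ref{lem:dense} gives $a_{n+1}\in S$
such that $a_{n+1}(V\cap MG)$ is $\delta$-dense. Put
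$\beta_{n+1}=\gamma$. The image of $F_n+(V\cap MG)$ in $\T^{n+1}$ is
$\delta$-dense, and so is the image of a finite subset $F_{n+1}$.
Uniform continuity provides $\rho_{n+1}$.

Let $Y$ be the closure of $\{a_n:n\ge0\}$. Every point of $Y$ is
within $2\rho_n$ of $\{a_0,\ldots,a_n\}$. Let $h\in C(Y,\T)$ satisfy
$h(0)=0$. Take $n$ so large that $h$ varies by at most $\delta$ over
distances at most $2\rho_n$. By \eqref{eq:tuple} and
\eqref{eq:radius}, some $x\in F_n$ is within $3\delta$ of $h$ on $Y$.

We claim that $W$ embeds in $Y\setminus\{0\}$. If $Y$ is uncountable,
then $Y\setminus\{0\}$ contains a Cantor set, which suffices. This
covers $\beta_0=\infty$, since $Y$ is then perfect. In the remaining
case, induction on $\beta_i$ gives $a_i\in Y^{(\beta_i)}$, so
$\hgt Y>\hgt W$. By the Mazurkiewicz--Sierpi\'nski classification of
countable compact spaces as ordinals \cite{MS}, $Y$ contains two
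disjoint copies of $W$. One of them misses $0$.

Let $f$ be such an embedding. A continuous map $f(W)\to\T$ lifts to
$\R$ because $W$ is zero-dimensional. By Tietze's theorem it extends
to a continuous map $Y\to\T$ vanishing at $0$, and the approximation
above applies.
\end{proof}

\begin{proposition}\label{prop:bounded-null}
Let $B_n\subseteq\Gd[m_n]$ be nonempty metrizable compact sets with
$B_n\to0$. Then $\bigcup_nB_n$ is equicontinuous.
\end{proposition}

\begin{proof}
Put $B=\{0\}\cup\bigcup_nB_n$ and $E_m=(B-B)\cap\Gd[m]$. By
Proposition~\ref{prop:sequences}(b), all $E_m$ and all $B_n$ are
equicontinuous. In particular, we may discard finitely many $B_n$.

Suppose first that, for some $m$, the set $mB_n$ is finite for all
large $n$. For these $n$, choose finite $T_n\subseteq B_n$ with
$mT_n=mB_n$. Then $B_n\subseteq T_n+E_m$, and
Proposition~\ref{prop:sequences}(a) applies to $\bigcup_nT_n$. We may
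therefore assume that, for every $k$, infinitely many of the sets
$kB_n$ are infinite.

Choose $m\ge1$ minimizing the ordinal
\[
  \Lambda(m)=\min_N\,\sup_{n\ge N}\bigl(\hgt(mB_n)+1\bigr),
\]
and put $W_n=mB_n$. After discarding finitely many terms,
$\hgt W_n<\Lambda(m)$ for all $n$. Fix $n$ and $k$. Since
$\Lambda(k)\ge\Lambda(m)$, there is $i\ge n$ with
$\hgt(kB_i)\ge\hgt W_n$. Choose also $j\ge n$ with $kB_j$ infinite,
and let $L=B_i+B_j$. Then
\begin{equation}\label{eq:supply}
  kL\text{ is uncountable}\quad\text{or}\quad\hgt(kL)>\hgt W_n.
\end{equation}
Indeed, if $kL$ is countable, write $\hgt(kB_i)=\gamma+1$ and take
$y\in(kB_i)^{(\gamma)}$. The set $(kL)^{(\gamma)}$ contains the
infinite compact set $y+kB_j$, so $(kL)^{(\gamma+1)}\ne\varnothing$.

We now choose continuous maps $f_n:W_n\to\Gd$ and integers $e_n\ge1$
such that $e_n$ annihilates $B_n$ and $f_n(W_n)$. At step $n$, put
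\[
  M_n=m\,m_n\,e_1\cdots e_{n-1},\qquad\delta_n=2^{-n}/3.
\]
Choose $L=B_i+B_j$, with $i,j\ge n$, satisfying \eqref{eq:supply} for
$k=k(\delta_n,M_n)$. Let $f_n:W_n\to L-L$ be given by
Lemma~\ref{lem:copy}, and let $e_n=m_nm_im_j$. Since $i,j\ge n$, we
have $f_n(W_n)\to0$.

Fix $\eps\in\{0,1\}$. We apply Lemma~\ref{lem:blocks} with
\[
  Z_n=B_n,\quad p_n(z)=mz,\quad g_n(z)=f_n(mz)+\eps z,\quad
  G_0=E_m^\perp.
\]
The subgroup $G_0$ is open and contains $mG$. The sets $g_n(B_n)$
tend to $0$, and each is equicontinuous by
Proposition~\ref{prop:sequences}(b). Every $x\in G_0$ is constant on
the fibers of the quotient map $p_n$, which gives condition (i). For
$y\in M_nG\subseteq G_0$, we have $\Phi_j(y)=0$ for $j<n$ and
$\Phi_n(y)=\Phi_{f_n}(y)\circ p_n$. This gives condition (ii). Hence
$\bigcup_ng_n(B_n)$ is equicontinuous for both values of $\eps$. The
difference of these two sets contains $\bigcup_nB_n$.
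\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

For a metrizable compact set $L\subseteq\Gd$, put $L^{[0]}=L$. Let
$L^{[\beta+1]}$ be the set of points of $L^{[\beta]}$ that have no
neighborhood of bounded type in $L^{[\beta]}$, and take intersections
at limit ordinals. These compact sets decrease and stabilize at a
countable ordinal. They commute with translations and increase with
$L$.

\begin{proof}[Proof of Theorem~\ref{main:dichotomy}]
Let $K\subseteq\Gd$ be nonempty, metrizable and compact.

\medskip\noindent
\emph{Case 1: the sets $K^{[\beta]}$ stabilize at a nonempty set $P$.}
No nonempty open subset of $P$ has bounded type. Let $Z$ be the
Cantor set and $\pi:Z\to K$ a continuous surjection. Fix a metric on
$P$, so that $C(Z,P)$ is a complete metric space. For
$\eps\in\{0,1\}$, $h\in C(Z,\T)$ and $\delta>0$, consider the open
set
\[
  \mathcal O=\{f\in C(Z,P):
    \norm{\Phi_{f+\eps\pi}(x)-h}<2\delta\text{ for some }x\in G\}.
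\]
It is dense. To see this, take $f_0\in C(Z,P)$ and $\rho>0$.
Partition $Z$ into finitely many nonempty clopen sets $A_i$ such that
$f_0(A_i)$ lies in an open set $S_i\subseteq P$ of diameter less than
$\rho$. By Lemma~\ref{lem:spread}, some $x\in G$ takes a
$\delta$-dense set of values on every $S_i$. Refine the partition so
that $u=h-\eps\Phi_\pi(x)$ oscillates by less than $\delta$ on each
piece. On a piece $A\subseteq A_i$, let $f$ be a constant $a\in S_i$
with $a(x)$ within $\delta$ of a value of $u$ on $A$. Then
$f\in\mathcal O$, and $f$ is within $\rho$ of $f_0$.

Since $C(Z,\T)$ is separable, Baire's theorem gives $f$ such that
both $\Phi_f(G)$ and $\Phi_{f+\pi}(G)$ are dense in $C(Z,\T)$. Apply
Proposition~\ref{prop:test} with $U=G$ and the ring of all clopen
sets. The sets $f(Z)$ and $(f+\pi)(Z)$ are equicontinuous, and hence
so is $K$.

\medskip\noindent
\emph{Case 2: some $K^{[\beta]}$ is empty.}
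By compactness, there is a largest ordinal $\alpha$ with
$K^{[\alpha]}\ne\varnothing$, and $\alpha$ is countable. Each
$K^{[\beta]}\setminus K^{[\beta+1]}$ is covered by countably many
compact subsets of $K$ of bounded type. The countable closed sum
theorem of dimension theory shows that $K$ is zero-dimensional. We
shall construct a continuous map $f:K\to\Gd$ such that both maps
$z\mapsto f(z)+\eps z$, $\eps\in\{0,1\}$, satisfy the hypotheses of
Proposition~\ref{prop:test}.

\smallskip\noindent
\emph{Step 1: the range of $f$.}
If $\beta=\lambda+j$, where $\lambda$ is zero or a limit and $j$ is
finite, write $2\beta=\lambda+2j$. Thus $\gamma<\beta$ implies
$2\gamma+2\le2\beta$. Let $S=\{0\}\cup\{v_n:n\ge1\}$. For any
metrizable compact $L$ and any $a\in L^{[\beta]}$, we have
$a+S\subseteq(L+S)^{[\beta]}$. Hence $a\in(L+S)^{[\beta+1]}$ by
\eqref{eq:v}. Adding finitely many copies of $S$ to $K$, we obtain a
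metrizable compact set $L$ with
\[
  L^{[2\alpha+3]}\ne\varnothing.
\]
Fix metrics on $K$ and $L$, both denoted by $d$.

\smallskip\noindent
\emph{Step 2: cells.}
The \emph{rank} of a nonempty clopen set $A\subseteq K$ is the
largest $\beta$ with $A\cap K^{[\beta]}\ne\varnothing$, and its
\emph{core} is $C=A\cap K^{[\beta]}$. The core is compact and misses
$K^{[\beta+1]}$, so it has bounded type. For finite $F\subseteq G$,
call $A$ an \emph{$F$-cell} if $mC$ is a singleton for some $m\ge1$
and every $x\in F$ is constant on $C$.

Every nonempty clopen set $A$ has a finite partition into $F$-cells
of arbitrarily small diameter. We argue by induction on its rank.
Choose $m$ with $mC$ finite. Multiplication by $m$ and the elements
of $F$ are continuous and take finitely many values on $C$. In a
sufficiently fine clopen partition of $A$, the pieces meeting $C$ are
therefore $F$-cells. The other pieces have smaller rank, and the
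induction hypothesis applies to them.

\smallskip\noindent
\emph{Step 3: approximate coordinates.}
We shall construct successively finer clopen partitions
$\cP_n=\{A_1^n,\ldots,A_{r_n}^n\}$ of $K$, with
$A_i^{n+1}\subseteq A_i^n$. The rank $\beta_i$ and the core $C_i$ of
$A_i^n$ will not depend on $n$, and some multiple of $C_i$ will be a
singleton. When the index $i$ is introduced, we fix
\[
  z_i\in C_i,\qquad a_i\in L^{[2\beta_i+2]},\qquad
  F_i\subseteq G\text{ finite}.
\]
Writing $g_i^\eps=a_i+\eps z_i$, we require:
\begin{enumerate}
\item[(R1)] every element of every $F_j$ is constant on every $C_i$;
\item[(R2)] for $\eps\in\{0,1\}$ and $t\in\T$ there is $x\in F_i$ with
\[
  \norm{g_i^\eps(x)-t}<2^{-i},\qquad
  \norm{g_j^\eps(x)}<2^{-i}\quad(j<i).
\]
\end{enumerate}

New indices are introduced as follows. Let $F$ be the union of the
sets $F_j$ chosen so far. Suppose we are given finitely many new
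$F$-cells, points $z_i$ in their cores, and sets
$\Sigma_i\subseteq L^{[2\beta_i+2]}$ that do not have bounded type.
Choose $M$ such that $MC_i$ is a singleton for all old and new
indices. Treat the new indices in increasing order. For the index
$i$, let
\[
  V=\{x:\norm{g_j^\eps(x)}<2^{-i}\text{ for }j<i,\ \eps\in\{0,1\}\}.
\]
By Lemma~\ref{lem:dense}, there is $a_i\in\Sigma_i$ such that both
$a_i$ and $a_i+z_i$ map $V\cap MG$ onto $2^{-i}$-dense sets. A finite
set $F_i\subseteq V\cap MG$ then satisfies (R2). Condition (R1) is
preserved, because the new cells are $F$-cells and the elements of
$MG$ are constant on all present cores.

For $\cP_0$, take any partition into $\varnothing$-cells and use this
procedure with $\Sigma_i=L^{[2\alpha+2]}$. Put $\rho_0=1$. At every
stage, let $f_n:K\to L$ be equal to $a_i$ on $A_i^n$.

\smallskip\noindent
\emph{Step 4: the recursion.}
List all triples $(\eps,N,h)$, where $\eps\in\{0,1\}$, $N\ge1$ and
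$h:K\to\Q/\Z$ is locally constant, so that each occurs infinitely
often. Suppose that $\cP_n$ and $\rho_n>0$ are given, and consider
the $n$th triple. Replace $h$ by $0$ unless $h$ is constant on the
members of $\cP_n$ and $h(z_i)=0$ for all $i\le\min\{N,r_n\}$. Put
$\delta=2^{-N}$.

For $i=N+1,\ldots,r_n$, choose $y_i\in F_i$ by (R2), with
$t=h(z_i)-g_i^\eps(y_{N+1}+\cdots+y_{i-1})$. The sum $x_0$ of these
elements, which is $0$ if $r_n\le N$, belongs to the $\sigma$-open
set
\[
  O=\{x:\norm{g_i^\eps(x)-h(z_i)}<\delta\text{ for }i\le r_n\}.
\]
By (R1), $x_0$ is constant on each $C_i$. Choose $M$ such that $MC_i$
is a singleton for $i\le r_n$. Let $O_i$ be the open ball in $L$ with
center $a_i$ and radius $\rho_n$. Since $a_i\in L^{[2\beta_i+2]}$,
the set $O_i\cap L^{[2\beta_i+1]}$ does not have bounded type.
Lemma~\ref{lem:spread} gives $x\in O\cap(x_0+MG)$ such that
\begin{equation}\label{eq:values}
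  \{a(x):a\in O_i\cap L^{[2\beta_i+1]}\}
  \text{ is }\delta\text{-dense}\qquad(i\le r_n).
\end{equation}

This $x$ is also constant on each $C_i$. Consequently
\[
  \norm{(a_i+\eps z)(x)-h(z)}<\delta
\]
for $z\in C_i$, and hence for all $z$ in a clopen set $A_i^{n+1}$
with $C_i\subseteq A_i^{n+1}\subseteq A_i^n$. We take $A_i^{n+1}$
inside the $1/(n+1)$-neighborhood of $C_i$. It has the same rank and
core as $A_i^n$.

Let $F=\bigcup_{j\le r_n}F_j$. Partition each nonempty
$A_i^n\setminus A_i^{n+1}$ into $F$-cells of diameter less than
$1/(n+1)$ on which $x$ oscillates by less than $\delta$. These are
the new members of $\cP_{n+1}$. For such a cell
$A_j^{n+1}\subseteq A_i^n$, choose $z_j$ in its core. The cell misses
$C_i$, so $\beta_j<\beta_i$. By \eqref{eq:values}, the open set
\[
  O_j'=\{a\in O_i:\norm{(a+\eps z_j)(x)-h(z_j)}<\delta\}
\]
meets $L^{[2\beta_i+1]}$. Therefore
\[
  \Sigma_j=O_j'\cap L^{[2\beta_i]}\subseteq L^{[2\beta_j+2]}
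\]
does not have bounded type. Choose the points $a_j\in\Sigma_j$ and
the sets $F_j$ as in Step 3. For every $z\in K$, we now have
\[
  d(f_{n+1}(z),f_n(z))<\rho_n,\qquad
  \norm{(f_{n+1}(z)+\eps z)(x)-h(z)}<2\delta.
\]
Finally, choose $0<\rho_{n+1}\le\rho_n/2$ such that
$\norm{a(x)-a'(x)}\le\delta$ whenever $a,a'\in L$ and
$d(a,a')\le2\rho_{n+1}$.

\smallskip\noindent
\emph{Step 5: the limit.}
The maps $f_n$ converge uniformly to a continuous map $f:K\to L$. It
equals $a_i$ on $C_i$, and it is within $2\rho_{n+1}$ of $f_{n+1}$.
Put $g^\eps(z)=f(z)+\eps z$. The element $x$ chosen for a triple in
Step 4 satisfies
\begin{equation}\label{eq:final}
  \norm{\Phi_{g^\eps}(x)-h}\le3\cdot2^{-N}.
\end{equation}

Fix $\eps$ and $\eta>0$, and choose $N$ so that $\delta=2^{-N}$
satisfies $4\delta\le\eta$. Let $\cR$ consist of the sets that are
unions of members of some $\cP_n$ and contain no $z_i$ with $i\le N$.
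Every element of $H(\cR)$ is within $\delta$ of a $\Q/\Z$-valued
$h\in H(\cR)$. At a sufficiently late occurrence of $(\eps,N,h)$, the
function $h$ is not replaced by $0$. Thus \eqref{eq:final} gives
condition (i) of Proposition~\ref{prop:test}.

For condition (ii), let $E=\bigcup_i(C_i-C_i)$. Each $C_i-C_i$ is
metrizable, compact and contained in some $\Gd[m]$. If there are
infinitely many indices, the diameters of the $C_i$ tend to zero, so
$C_i-C_i\to0$. By Proposition~\ref{prop:bounded-null}, $E$ is
equicontinuous. Hence
\[
  U=\{x:q_E(x)\le\delta,\ \norm{g_i^\eps(x)}\le\delta
       \text{ for all indices }i\le N\}
\]
is a zero-neighborhood. Let $x\in U$. On $C_i$, the function
$\Phi_{g^\eps}(x)$ is within $\delta$ of $g_i^\eps(x)$. It is
uniformly continuous, and every point of $A_i^n$ is within $1/n$ of
$C_i$. For all large $n$, it is therefore within $2\delta$ of
$g_i^\eps(x)$ on $A_i^n$, for every $i\le r_n$. Take such an $n$ by
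which all indices $i\le N$ that ever occur have been introduced. Then
\[
  \sum_{N<i\le r_n}g_i^\eps(x)1_{A_i^n}\in H(\cR)
\]
is within $3\delta$ of $\Phi_{g^\eps}(x)$.

By Proposition~\ref{prop:test}, $g^0(K)$ and $g^1(K)$ are
equicontinuous. So is $K$, since $K\subseteq g^1(K)-g^0(K)$.
\end{proof}

\section{Existence of the Mackey topology}\label{sec:existence}

We first record a standard fact about compact sets in the dual.

\begin{lemma}\label{lem:metrizable}
Let $G=\prod_{i\in I}G_i$. Every compact subset of
$\Gd=\bigoplus_i\widehat{G_i}$ lies in a finite sum of compact sets
$K_i\subseteq\widehat{G_i}$. If all $G_i$ are separable, it is
metrizable.
\end{lemma}

\begin{proof}
Suppose that a compact set $K$ lies in no finite subsum. Choose
$\chi_n\in K$ and indices $i_n$ such that $i_n$ is in the support of
$\chi_n$ but not in that of any $\chi_j$, $j<n$. Let $\chi\in K$ be a
cluster point of $(\chi_n)$. After discarding finitely many terms, no
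$i_n$ is in the support of $\chi$. Define $x\in G$, supported on
$\{i_n:n\ge1\}$, one coordinate at a time. The value $\chi_n(x)$
depends only on the coordinates $i_1,\ldots,i_n$, and the $i_n$th
component of $\chi_n$ takes both the value $0$ and a value of norm at
least $1/3$. We can thus arrange $\norm{\chi_n(x)}\ge1/6$ for all
$n$. But $\chi(x)=0$, a contradiction. Taking projections of $K$
proves the first assertion.

If $D$ is a countable dense subset of $G_i$, restriction to $D$
embeds each compact subset of $\widehat{G_i}$ in $\T^D$. This proves
the second assertion.
\end{proof}

The treatment of case (b) below adapts the known arguments for groups
of finite exponent \cite{ABDM17,AD21}.

\begin{proof}[Proof of Theorem~\ref{main:existence}]
Let $\nu$ be a compatible locally quasi-convex topology and $U$ a
quasi-convex $\nu$-zero-neighborhood. Then $K=U\pol$ is compact and
$U=K\prepol$. Hence $\nu\le\tau_c$. If (a) holds, $\tau_c$ is
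therefore the Mackey topology.

Suppose that (b) holds. If $H_1,H_2\in\cH(G)$, every character of the
discrete group $G/(H_1\cap H_2)$ extends to $G/H_1\times G/H_2$. Thus
$H_1\cap H_2\in\cH(G)$, and $\cH(G)$ is a zero-neighborhood base for
$\tau_\ell$. Each $H\in\cH(G)$ is the inverse polar of its
annihilator, so $\sigma\vee\tau_\ell$ is locally quasi-convex. A
character $\varphi$ of this topology is $\sigma$-continuous on some
$H\in\cH(G)$. Characters of subgroups of precompact groups extend, so
$\varphi$ agrees on $H$ with some $\chi\in\Gd$. Then
$\varphi-\chi\in\Gd$ by the definition of $\cH(G)$. Hence
$\sigma\vee\tau_\ell$ is compatible.

With $\nu$, $U$ and $K$ as above, choose $m$ and a finite set
$F\subseteq K$ such that $mF=mK$. Put $B=(K-K)\cap\Gd[m]$, so that
$K\subseteq F+B$. The set $B$ is $\nu$-equicontinuous. Thus $B^\perp$
is $\nu$-open, and compatibility gives $B^\perp\in\cH(G)$. Since
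$F\prepol\cap B^\perp\subseteq U$, we obtain
$\nu\le\sigma\vee\tau_\ell$. So $\sigma\vee\tau_\ell$ is the Mackey
topology.

Conversely, suppose that the Mackey topology $\mu$ exists and that
(b) fails. All compact subsets of $\Gd$ are metrizable by
Lemma~\ref{lem:metrizable}. Theorem~\ref{main:dichotomy}, applied to
$(G,\mu)$, shows that they are all $\mu$-equicontinuous. Hence
$\sigma\le\tau_c\le\mu$, and (a) holds.
\end{proof}

\begin{corollary}\label{cor:mackey}
A group $G$ as in Theorem~\ref{main:existence} is Mackey if and only
if it is $g$-barrelled, or it satisfies \textup{(b)} and every member
of $\cH(G)$ is open.
\end{corollary}

\begin{proof}
We always have $\tau\le\tau_c$, with equality exactly when $G$ is
$g$-barrelled. Under (b) we have $\tau\le\sigma\vee\tau_\ell$, with
equality exactly when the members of $\cH(G)$ are open.
\end{proof}

\begin{corollary}\label{cor:connected}
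Let $G$ be separable, and suppose that it is connected, divisible, or
topologically finitely generated. Then $G$ has a Mackey topology if
and only if $\tau_c$ is compatible, and $G$ is Mackey if and only if
it is $g$-barrelled.
\end{corollary}

\begin{proof}
Each $\Gd[m]$ is finite, so sets of bounded type are finite.
Condition (b) therefore implies $\sigma=\tau=\tau_c$.
\end{proof}

\section{Consequences for the problems of de Leo and Gabriyelyan}
\label{sec:problems}

De Leo \cite[Problem 8.82]{deLeo} asked when the product of a family
of Mackey groups is Mackey. This is Problem 1.4 of \cite{Gab23},
where a criterion for two factors is given. For separable factors,
the answer can be read off from the factors individually, whatever
their number.

\begin{corollary}\label{cor:products}
Let $G=\prod_{i\in I}G_i$, where the $G_i$ are separable. Then $G$
has a Mackey topology if and only if all $G_i$ satisfy \textup{(a)}
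or all $G_i$ satisfy \textup{(b)}. If the $G_i$ are Mackey groups,
then $G$ is Mackey if and only if all $G_i$ are $g$-barrelled or all
$G_i$ satisfy \textup{(b)}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:metrizable}, the topology $\tau_c$ of $G$ is the
product of the topologies $\tau_c$ of the factors. That lemma also
shows that each of (a), (b) and $g$-barrelledness holds for $G$
exactly when it holds for all factors. In view of
Theorem~\ref{main:existence} and Corollary~\ref{cor:mackey}, it
remains to show that every $H\in\cH(G)$ is open when all $G_i$ are
Mackey and satisfy (b). The annihilator of $H$ is a compact subgroup
of $\Gd$, so $H$ contains $\prod_{i\notin F}G_i$ for some finite $F$.
Characters of $G_i/(H\cap G_i)$ extend algebraically to $G/H$, so
$H\cap G_i\in\cH(G_i)$. These subgroups are open by
Theorem~\ref{main:existence}, and hence so is $H$.
\end{proof}

For example, give $B=\Z(2)^{(\N)}$ the topology inherited from the
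product. It is Mackey by \cite[Theorem B]{ABDM17}. It fails (a),
since its coordinate characters form a null sequence that is not
equicontinuous. The group $\R$ fails (b). Thus the product
$\R\times B$ of two Mackey groups has no Mackey topology at all.

Gabriyelyan asked which Mackey locally convex spaces are Mackey
groups; see Problem 1.5 of \cite{Gab23}, and Theorem 4.5 there for a
criterion in group-theoretic terms. For separable spaces, the answer
is a classical linear condition.

\begin{corollary}\label{cor:lcs}
A separable real Hausdorff locally convex space $E$ has a Mackey
group topology if and only if the weak$^*$ closed absolutely convex
hull of every weak$^*$ compact subset of $E'$ is weak$^*$ compact.
It is a Mackey group if and only if, in addition, it is a Mackey
space.
\end{corollary}

\begin{proof}
The map $f\mapsto f+\Z$ is an isomorphism of $E'$ onto $\widehat E$
\cite[Proposition 2.3]{Banaszczyk}, continuous for the weak$^*$
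topology. Its inverse is continuous on each compact
$K\subseteq\widehat E$. Indeed, $f\mapsto f(x)$ is continuous from
$K$ to $\R$ with its Bohr topology, and Glicksberg's theorem
\cite{Glicksberg} says that Bohr compact subsets of $\R$ are compact,
so the two topologies agree on them. Since $[-1,1]K$ is compact
whenever $K$ is, $\tau_c$ is the locally convex topology of uniform
convergence on the weak$^*$ compact sets. By the isomorphism above,
it is compatible as a group topology exactly when its linear dual is
$E'$. Now apply the Mackey--Arens theorem and
Corollary~\ref{cor:connected}.
\end{proof}

\begin{remark}
Compact sets cannot be replaced by convergent sequences in these
results. Let $E=C[0,1]$ carry the Mackey topology of its pairing with
the space $E'$ of discrete measures. This topology is coarser than
the norm topology, so $E$ is separable. A weak$^*$ null sequence
$(f_n)$ in $E'$ is norm bounded. It is equicontinuous, since it lies
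in the compact absolutely convex set
$\{\sum_nc_nf_n:\sum_n|c_n|\le1\}\subseteq E'$. However, the Dirac
measures form a compact set whose convex hull has Lebesgue measure as
a limit point outside $E'$. Thus $E$ has no Mackey group topology.
\end{remark}

\section{Extensions and counterexamples}\label{sec:extensions}

\subsection{Products with discrete groups}

For arbitrary groups, condition (a) characterizes a stable form of
the existence of the Mackey topology.

\begin{proposition}\label{prop:stable}
The topology $\tau_c$ of $G$ is compatible if and only if $G\times D$
has a Mackey topology for every discrete abelian group $D$.
\end{proposition}

\begin{proof}
Discrete groups satisfy (a), and (a) passes to products. This proves
one implication. For the other, let $\varphi$ be a character of
$(G,\tau_c)$. It is $\tau_K$-continuous for some nonempty compact
$K\subseteq\Gd$. Choose a zero-dimensional compact space $Z$ and a
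continuous surjection $\pi:Z\to K$. Let $D=C(Z,\T)$ be discrete, and
let $e:Z\to\widehat D$ be evaluation. Give $G\times D$ its Mackey
topology. The maps $z\mapsto(0,e(z))$ and $z\mapsto(\pi(z),e(z))$
both induce surjections $G\times D\to C(Z,\T)$. Their images are
equicontinuous by Proposition~\ref{prop:test}, and hence so is
$K\times\{0\}$. Thus $(\varphi,0)$ is continuous, and
$\varphi\in\Gd$.
\end{proof}

\subsection{Free abelian topological groups}

The free abelian topological group $A(Y)$ over a Tychonoff space $Y$
is locally quasi-convex, and its character group is $C(Y,\T)$. The
following theorem was proved in \cite{Gab19} for zero-dimensional
metrizable $Y$.

\begin{theorem}\label{thm:free}
For every Tychonoff space $Y$, the group $A(Y)$ has a Mackey topology
if and only if $Y$ is discrete.
\end{theorem}

\begin{proof}
If $Y$ is discrete, so is $A(Y)$. Suppose that $Y$ is not discrete
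and that $\mu$ is the Mackey topology. We extend functions on $Y$
additively to $A(Y)$.

Assume first that the zero set $C$ of some continuous $u:Y\to[0,1]$
is not open. Put $f_n=\max\{0,1-nu\}$ and $w_n=2^n(f_{n+1}-f_n)$. At
each point, $f_n$ is eventually equal to $1_C$. Therefore
\[
  \{tw_n+\Z:0\le t\le1,\ n\ge1\}
\]
is a metrizable compact subset of the dual. The constant functions
form a copy of $\T$ in the dual, so Theorem~\ref{main:dichotomy}
makes the displayed set $\mu$-equicontinuous. On some
$\mu$-zero-neighborhood we thus have $|w_n|\le1/4$ for all $n$, and
hence $|1_C-f_1|\le1/4$. It follows that $\frac12 1_C+\Z$ is a
$\mu$-continuous character. It is not continuous on $Y$, a
contradiction.

Otherwise all zero sets are open, so $Y$ is zero-dimensional. Let
$y_0$ be a non-isolated point. Take a maximal disjoint family
$\{A_i:i\in I\}$ of nonempty clopen sets missing $y_0$; its union $O$
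is dense. For irrational $s$, define $g(i)=s1_{A_i}+\Z$. Then
$\Phi_g(A(Y))$ is a dense subgroup of the finitely supported
functions $I\to\T$. Proposition~\ref{prop:test}, with $I$ discrete
and the ring of finite sets, shows that $g(I)$ is
$\mu$-equicontinuous. Using both $s$ and $s+1/2$, we find that
$B=\{\frac12 1_{A_i}+\Z:i\in I\}$ is $\mu$-equicontinuous. The
homomorphism $\frac12 1_O+\Z$ vanishes on the open subgroup
$B^\perp$, so it is $\mu$-continuous. It is discontinuous at $y_0$,
again a contradiction.
\end{proof}

\subsection{A counterexample of density \texorpdfstring{$\aleph_1$}{aleph-one}}

Let $c_0(\T)$ be the group of null sequences in $\T$ with the
supremum norm. It is a Polish locally quasi-convex group with
countable dual \cite{DMT14}, and it is $g$-barrelled by \cite{CMT99}.

\begin{proposition}\label{prop:counterexample}
Give $B=\Z(2)^{(\omega_1)}$ the zero-neighborhood base consisting of
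the subgroups $\{x:x|_J=0\}$, with $J\subseteq\omega_1$ countable.
Then $G=c_0(\T)\times B$ is a Mackey group of density $\aleph_1$ that
satisfies neither \textup{(a)} nor \textup{(b)}.
\end{proposition}

\begin{proof}
The group $B$ has cardinality $\aleph_1$ and is not separable, which
gives the density. Its dual consists of the countably supported
elements of $\Z(2)^{\omega_1}$.

Let $\nu$ be a compatible locally quasi-convex topology on $G$, and
let $K$ be the polar of a quasi-convex $\nu$-zero-neighborhood. For a
character $t$ of $c_0(\T)$, put $K_t=\{b:(t,b)\in K\}$. The set
$\{0\}\times(K_t-K_t)$ is $\nu$-equicontinuous and lies in $\Gd[2]$,
so its annihilator is $\nu$-open. Hence the closed subgroup $N$ of
$\Z(2)^{\omega_1}$ generated by $K_t-K_t$ lies in $\widehat B$.

Only countably many coordinates are nonzero on $N$. Otherwise, either
uncountably many of them define the same nonzero character of $N$, or
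uncountably many are linearly independent in the $\Z(2)$-vector space
$\widehat N$. In both cases, Pontryagin duality gives an element of
$N$ with uncountable support, which is impossible. Thus each $K_t$ is
supported on a countable set. There are only countably many $t$, so
\[
  K\subseteq K'\times\Z(2)^J,
\]
where $J$ is countable and $K'$ is the compact projection of $K$ to
the dual of $c_0(\T)$. The right-hand side is equicontinuous on $G$.
Hence $\nu$ is coarser than the given topology, and $G$ is Mackey.

The coordinate characters of $B$, together with $0$, form a compact
set that is not equicontinuous. Since $G$ is Mackey, (a) fails. The
coordinate characters of $c_0(\T)$, together with $0$, form a compact
set that does not have bounded type, so (b) fails.
\end{proof}

This example also shows that the conclusion of
Theorem~\ref{main:dichotomy} does not extend to compact sets of
weight $\aleph_1$. It leaves open whether every connected Mackey
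group is $g$-barrelled.

\begin{thebibliography}{99}

\bibitem{Aus18}
L.~Au{\ss}enhofer, On the non-existence of the Mackey topology for
locally quasi-convex groups, Forum Math. 30 (2018) 1119--1127.

\bibitem{Aus19}
L.~Au{\ss}enhofer, The group $\Z^{(\N)}$ has no Mackey topology,
Topology Appl. 259 (2019).

\bibitem{ABDM17}
L.~Au{\ss}enhofer, D.~de la Barrera Mayoral, D.~Dikranjan,
E.~Mart\'in-Peinador, ``Varopoulos paradigm'': Mackey property versus
metrizability in topological groups, Rev. Mat. Complut. 30 (2017);
arXiv:1603.03892.

\bibitem{AD21}
L.~Au{\ss}enhofer, D.~Dikranjan, Mackey groups and Mackey topologies,
Dissertationes Math. 567 (2021).

\bibitem{Banaszczyk}
W.~Banaszczyk, Additive Subgroups of Topological Vector Spaces,
Lecture Notes in Math. 1466, Springer, Berlin, 1991.

\bibitem{BDM}
T.~Borsich, X.~Dom\'inguez, E.~Mart\'in-Peinador, On the existence of
topologies compatible with a group duality with predetermined
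properties, arXiv:2106.05646.

\bibitem{Cenzer}
D.~Cenzer, The stability problem for transformations of the circle,
Proc. Roy. Soc. Edinburgh Sect. A 84 (1979) 279--281.

\bibitem{CMT99}
M.~J.~Chasco, E.~Mart\'in-Peinador, V.~Tarieladze, On Mackey topology
for groups, Studia Math. 132 (1999) 257--284.

\bibitem{deLeo}
L.~de Leo, Weak and strong topologies in topological abelian groups,
Ph.D. thesis, Universidad Complutense de Madrid, 2008.

\bibitem{DMT14}
D.~Dikranjan, E.~Mart\'in-Peinador, V.~Tarieladze, Group valued null
sequences and metrizable non-Mackey groups, Forum Math. 26 (2014)
723--757.

\bibitem{Gab18}
S.~Gabriyelyan, A locally quasi-convex abelian group without a Mackey
group topology, Proc. Amer. Math. Soc. 146 (2018) 3627--3632.

\bibitem{Gab19}
S.~Gabriyelyan, The Mackey problem for free abelian topological
groups, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 113
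(2019) 2073--2079.

\bibitem{Gab23}
S.~Gabriyelyan, Compatible group topologies on a locally quasi-convex
abelian group and the Mackey group problem, J. Math. Anal. Appl. 524
(2023) 127111; numbering as in arXiv:2204.04389.

\bibitem{Glicksberg}
I.~Glicksberg, Uniform boundedness for groups, Canad. J. Math. 14
(1962) 269--276.

\bibitem{Huang}
Z.~Huang, The size of the poset of compatible locally quasi-convex
topologies on locally compact abelian groups, arXiv:2610.12116.

\bibitem{Kaufman}
R.~Kaufman, A functional method for linear sets, Israel J. Math. 5
(1967) 185--187.

\bibitem{MS}
S.~Mazurkiewicz, W.~Sierpi\'nski, Contribution \`a la topologie des
ensembles d\'enombrables, Fund. Math. 1 (1920) 17--27.

\bibitem{Pestov}
V.~Pestov, Free Abelian topological groups and the Pontryagin--van
Kampen duality, Bull. Austral. Math. Soc. 52 (1995) 297--311.

\end{thebibliography}

\end{document}
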